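# Sending Correlated Gaussian Sources Over a Gaussian MAC with Unlimited Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Separate encoders observe the components of a memoryless Gaussian vector source and describe them over a Gaussian multiple-access channel. Bandwidth is free, and we seek the least energy $E(D)$ per source sample that attains mean squared error $D$ on every component. We give a necessary condition and a sufficient condition that agree as $D\to0$, for any number of encoders and any nonsingular covariance. For two encoders with correlation $\rho\ge1/7$ they agree at all sufficiently small positive distortions, where

$$E(D)=\frac12\log\frac{1-\rho^2}{D^2}-\frac14\log\frac{1+\rho}{1-\rho}+\frac{\rho}{2(1+\rho)} .$$

In this range feedback can lower the energy by at most $0.12$. At large distortions uncoded transmission is shown to be optimal. The sufficient condition comes from a vector-quantizer scheme in which each encoder sends a first-order Taylor approximation of tensor powers of its source sequence.

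## I. Introduction and Problem Statement

We study a network in which $L\ge2$ encoders each observe one component of a Gaussian source and share an additive Gaussian multiple-access channel (MAC) to one receiver. They may use the channel as often as they wish and are charged only for energy. Source correlation helps in two ways. It reduces the amount of information to be delivered, and it lets the transmitted signals add coherently. The question is how much energy the second effect can save.

Logarithms are natural, $|\cdot|$ is the Euclidean or Frobenius norm, and $\mathbf 1$ is the all-one vector. The symbols $\preceq$ and $\prec$ refer to the positive semidefinite order. The letter $W$, with or without primes, denotes standard Gaussian noise independent of everything else.

The source is an $n\times L$ matrix $S$ with IID $\mathcal N(0,K)$ rows, where $K\succ0$ has unit diagonal. Encoder $i$ sees the column $S_i$ and sends $X_i=f_i(S_i)\in\mathbb R^{n'}$, with $n'$ unrestricted. The receiver forms estimates $\hat S_i$ from

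$$Y=X_1+\dots+X_L+W .$$

*Definition 1:* The pair $(E,D)$ is *achievable* if for every $\epsilon>0$ some code satisfies

$$\frac1{2n}\sum_{i=1}^L\mathsf E|X_i|^2\le E+\epsilon,\qquad \max_i\frac1n\mathsf E|S_i-\hat S_i|^2\le D+\epsilon .$$

The least such $E$ is the *energy-distortion function* $E(D)$.

In these units one nat sent by a single encoder costs one unit of energy. For $L=2$ we write $K_{12}=\rho\in(0,1)$. Exchanging the roles of the encoders half of the time shows that $E(D)$ is then also the least energy per encoder.

Let $R(D)$ be the rate-distortion function of the whole source under the $L$ distortion constraints. It equals $\frac12\log(\det K/D^L)$ when $DI\preceq K$. For $L=2$ and $1-\rho\le D\le1$ it equals $\frac12\log\frac{1+\rho}{2D-1+\rho}$; see [4].

Cover, El Gamal and Salehi [3] showed that source-channel separation can be suboptimal on a MAC. Lapidoth and Tinguely [4] treated the bivariate Gaussian source with one channel use per sample. They bounded the input correlation by maximal correlation [5] and introduced a vector-quantizer that preserves correlation. A general form of such hybrid coding appears in [6].

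The unlimited-bandwidth problem was posed by Jain, Gündüz, Kulkarni, Poor and Verdú [1], who compared cut-set bounds with separation and uncoded transmission. Jiang, Yang, Høst-Madsen and Xiong [2] added hybrid digital-analog schemes. These bounds do not meet. For $L=2$ and $D\to0$, separation needs $R(D)+o(1)$, while the cut-set bounds allow a saving as large as $\frac12\log\frac1{1-\rho^2}$.

Our contributions are the following.

- We prove a necessary condition by combining the concavity of mutual information in the signal-to-noise ratio (SNR) with the full Hermite expansion of the encoders. Maximal correlation retains only the leading coefficient of that expansion.
- We construct a matching scheme, and so determine $\lim_{D\to0}[R(D)-E(D)]$ for every $K$.
- For $L=2$ we find $E(D)$ in closed form on an interval of small distortions when $\rho\ge1/7$, and on an interval of large distortions for every $\rho$.
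- We bound the gain from feedback at small distortions by an absolute constant.

We do not determine $E(D)$ between the two intervals. For $\rho<1/7$ or $L>2$, our low-distortion result is only asymptotic.

Section II states the results and Sections III–VIII prove them. The Appendix evaluates the information carried by a tensor signal.

## II. Main Results

### A. Necessary condition for the achievability of $(E,D)$

Let $g(t)=-\log(1-t)-t$. For a symmetric matrix $Q$ with $0\preceq Q\prec K$ define

$$\Psi_K(Q)=-\tfrac12\log\det(I-K^{-1}Q)-\tfrac12\operatorname{tr}K^{-1}Q .$$

A *profile* is a finite sequence $\Gamma=(\Gamma_1,\Gamma_2,\dots)$ of positive semidefinite $L\times L$ matrices. To it we associate the polynomials $\xi_{ij}(q)=\sum_{k\ge1}(\Gamma_k)_{ij}q^k$ and the function

$$F_\Gamma(Q)=\Psi_K(Q)+\tfrac12\sum_{i\ne j}\xi_{ij}(K_{ij})-\tfrac12\sum_{i,j}\xi_{ij}(Q_{ij}).$$

Put

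$$\sigma(K)=\sup_\Gamma\ \inf_{0\preceq Q\prec K}F_\Gamma(Q).\tag{1}$$

**Theorem 1.** *For every $D>0$, $E(D)\ge R(D)-\sigma(K)$.*

*Proof:* See Section III.

### B. Tangent vector-quantizer scheme

Fix a profile and choose vectors $\gamma_{k,i}\in\mathbb R^L$ with $\langle\gamma_{k,i},\gamma_{k,j}\rangle=(\Gamma_k)_{ij}$. On a block of $N$ samples, Encoder $i$ quantizes $S_i$ to $U_i=S_i+V_i$, where the $V_i\sim\mathcal N(0,\delta I_N)$ are independent of each other and of the source. For each $k$ it sends, on channel uses shared by all encoders,

$$X_{i,k}=N^{(1-k)/2}\,\gamma_{k,i}\otimes\Big(U_i^{\otimes k}-\sum_{l=1}^kU_i^{\otimes(l-1)}\otimes V_i\otimes U_i^{\otimes(k-l)}\Big).\tag{2}$$

The bracket is the first-order Taylor approximation of $S_i^{\otimes k}$ about $U_i$. Each encoder also sends a bin index. The receiver first decodes the $U_i$. Given these, the signal is affine in $S$, and the receiver finishes with a linear estimate.

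Define

$$M=\max_i\xi_{ii}''(1+\delta),\qquad v_i=1/(K^{-1})_{ii},$$

$$e_i=\xi_{ii}(1+\delta)-\delta\xi_{ii}'(1+\delta)+\delta^2\xi_{ii}''(1+\delta),$$

$$\Pi=K^{-1}+\delta^{-1}I+\big[\xi_{ij}'\big((K+\delta I)_{ij}\big)\big]_{i,j}.$$

**Theorem 2.** *Suppose that*

$$0<\delta\le1,\qquad 5LM\delta\le1,\qquad e_i<\log(1+v_i/\delta)\quad\text{for all }i.\tag{3}$$

*Then the following pair is achievable:*

$$D=\max_i(\Pi^{-1})_{ii},\qquad E=\tfrac12\log\det(K\Pi)-\inf_{0\preceq Q\prec K}F_\Gamma(Q).$$

*Proof:* See Section IV.

Condition (3) holds for all small $\delta$. If it holds for one $\delta$ it holds for all smaller ones, because $M$ and $e_i$ are nondecreasing in $\delta$.

### C. High-resolution asymptotics

**Corollary 1.** *For every $L$ and $K$, $\ \lim_{D\to0}\,[R(D)-E(D)]=\sigma(K)$.*

*Proof:* See Section V.

The limit is finite, by the cut-set bound $E(D)\ge\frac12\sum_i\log(v_i/D)$.

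### D. The bivariate source at finite distortion

Let $L=2$, and put

$$\kappa=\frac{2\rho}{1+\rho},\qquad m(q)=\frac14\,g\Big(\frac{2q}{1+\rho}\Big),$$

$$\sigma_0=m(\rho)=\frac14\log\frac{1+\rho}{1-\rho}-\frac{\rho}{2(1+\rho)} .$$

Let $k_*=\rho m'(\rho)/m(\rho)=\kappa^2/((1-\kappa)g(\kappa))$, which exceeds $2$, and let $k=\lfloor k_*\rfloor$. Define

$$\xi(q)=\sigma_0\big[(k+1-k_*)(q/\rho)^k+(k_*-k)(q/\rho)^{k+1}\big].\tag{4}$$

This polynomial is tangent to $m$ at $\rho$:

$$\xi(\rho)=\sigma_0,\qquad \xi'(\rho)=m'(\rho)=\frac{\rho}{1-\rho^2}.\tag{5}$$

Let $\delta_0$ satisfy (3) for the profile with all $\xi_{ij}=\xi$, and define $D_0$ by

$$\frac1{D_0}=\frac1{1-\rho^2}+\frac1{\delta_0}+\xi'(1+\delta_0).$$

**Theorem 3.** *For all $\rho$ and $D$, $E(D)\ge R(D)-\sigma_0$. If $\rho\ge1/7$, then $\sigma(K)=\sigma_0$ and*

$$E(D)=\frac12\log\frac{1-\rho^2}{D^2}-\sigma_0,\qquad 0<D\le D_0 .$$

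*Proof:* See Section VI.

**Theorem 4.** *For every $\rho$ and every $D$ with $\frac12\big(1+\sqrt{1-2\rho(1-\rho)}\big)\le D\le1$, uncoded transmission is optimal and*

$$E(D)=\frac{1-D}{(1+\rho)(2D-1+\rho)} .$$

*Proof:* See Section VII.

*Discussion:* For $\rho=\frac12$ we have $\xi(q)\approx0.789q^3+0.150q^4$, and $\delta_0=0.015$ is admissible. Hence Theorem 3 covers $D\le0.014$, with a saving of $\sigma_0\approx0.108$. The cut-set bounds allow $0.144$.

A linear signal followed by digital coding, which corresponds to using $\Gamma_1$ alone, saves $\frac12\log(1+\rho)-\frac\rho{2(1+\rho)}$. This is $0.036$ at $\rho=\frac12$ and never exceeds $0.097$. In contrast, $\sigma_0$ is unbounded as $\rho\to1$.

Exactness at positive distortion rests on two facts. First, the tensor signal is weak enough that all of its received energy turns into information. Second, by (5) it cancels the off-diagonal entry of $K^{-1}$. The estimation errors are then independent Gaussians, as rate-distortion theory requires.

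### E. Feedback

Let $E_{\rm fb}(D)$ be defined like $E(D)$, except that the encoders also observe the past channel outputs.

**Theorem 5.** *For $L=2$ and all $\rho$ and $D$, $E_{\rm fb}(D)\ge R(D)-\sigma_0-0.12$. In particular, $E(D)-E_{\rm fb}(D)\le0.12$ for $\rho\ge1/7$ and $D\le D_0$.*

*Proof:* See Section VIII.

## III. Proof of Theorem 1

Let $f(Z)$ and $h(Z)$ be square-integrable random vectors, possibly of different dimensions. Write

$$I(f)=I(Z;f(Z)+W),\qquad \operatorname{mmse}(f\mid h)=\mathsf E\big|f(Z)-\mathsf E[f(Z)\mid h(Z)+W]\big|^2 .$$

The following lemma is the tangent-line form of the known concavity of mutual information in the SNR matrix [7], [8]. We use it for both the converse and the direct part.

**Lemma 1.** $\ I(f)\le I(h)+\frac12\operatorname{mmse}(f\mid h)-\frac12\operatorname{mmse}(h\mid h)$.

*Proof:* First let $f$ and $h$ be bounded. Let $\phi(t)$ be the information carried by $(\sqrt t\,f,\sqrt{1-t}\,h)$, and let $C_t$ be the posterior covariance of $(f,h)$. With $J=\operatorname{diag}(I,-I)$, the derivative formulas of [7], [9] give

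$$\phi'(t)=\tfrac12\mathsf E\operatorname{tr}(JC_t),\qquad \phi''(t)=-\tfrac12\mathsf E\big|C_t^{1/2}JC_t^{1/2}\big|^2\le0 .$$

The claim is $\phi(1)\le\phi(0)+\phi'(0)$.

The general case follows by truncation, since all terms are continuous under $L^2$ convergence. Indeed, $\sqrt{\operatorname{mmse}(f\mid h)}$ is $1$-Lipschitz in $f$, the law of $(Z,h(Z)+W)$ is continuous in $h$ in total variation, and $I(f)=\frac12\int_0^1\operatorname{mmse}(f\mid\sqrt s f)\,ds$. ∎

Fix $0\preceq Q\prec K$ and put $\Theta=(K-Q)^{-1}-K^{-1}\succeq0$. Let $h(S)=S\Theta^{1/2}$. Given $h(S)+W$, each row of $S$ has covariance $K-Q$, so

$$I(h)-\tfrac12\operatorname{mmse}(h\mid h)=\tfrac n2\big[\log\det(I+K\Theta)-\operatorname{tr}\Theta(K-Q)\big]=n\Psi_K(Q).\tag{6}$$

Let $S'$ be a conditionally independent copy of $S$ given $h(S)+W$. Corresponding rows of $S$ and $S'$ have cross-covariance $Q$.

Now take any code with normalized energy $E$ and distortion $D$. Let $f_{i,k}$ be the degree-$k$ part of the Hermite expansion of $f_i$. Define the positive semidefinite matrices

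$$(\Gamma_k)_{ij}=\tfrac1n\mathsf E\langle f_{i,k}(W),f_{j,k}(W)\rangle .$$

They satisfy $\frac12\sum_{k\ge1}\operatorname{tr}\Gamma_k\le E$. Mehler's formula states that, for standard Gaussian vectors $A,B$ with cross-covariance $qI$,

$$\mathsf E\langle f_i(A),f_j(B)\rangle=n\sum_{k\ge0}(\Gamma_k)_{ij}q^k .$$

Hence $f(S)=\sum_if_i(S_i)$ satisfies

$$\operatorname{mmse}(f\mid h)=\mathsf E|f(S)|^2-\mathsf E\langle f(S),f(S')\rangle=n\sum_{i,j}\big[\xi_{ij}(K_{ij})-\xi_{ij}(Q_{ij})\big],$$

where the $\xi_{ij}$ are now power series. Combining $nR(D)\le I(f)$ with Lemma 1 and (6) gives

$$R(D)\le\Psi_K(Q)+\tfrac12\sum_{i,j}\big[\xi_{ij}(K_{ij})-\xi_{ij}(Q_{ij})\big]\le E+F_\Gamma(Q).\tag{7}$$

Dropping the degrees above $p$ changes $F_\Gamma$ by at most $L\sum_{k>p}\operatorname{tr}\Gamma_k$, uniformly in $Q$. Therefore $\inf_QF_\Gamma\le\sigma(K)$. The theorem follows from (7) and the continuity of $R$. ∎

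## IV. Proof of Theorem 2

### A. Coding scheme

Consider one block of length $N$, with $U_i$, $V_i$ and $X_i=(X_{i,k})_k$ as in (2), and with $Y=\sum_iX_i+W$. Put

$$r_i=I(U_i;S_i)-I(U_i;Y,U_1,\dots,U_{i-1}).$$

**Lemma 2.** *If every $r_i>0$, then the following pair is achievable:*

$$E=\frac1{2N}\sum_i\mathsf E|X_i|^2+\frac1N\sum_ir_i,\qquad D=\max_i\frac1N\mathsf E\big|S_i-\mathsf E[S_i\mid U,Y]\big|^2 .$$

*Proof:* This is hybrid coding [4], [6]. To handle the continuous alphabets we use the conditional Poisson matching lemma [13, Lemma 2]. For a $\sigma$-finite measure $\mu$, it provides a random codebook $\omega$ and a selection rule $u_\omega(P)\sim P$ for laws $P\ll\mu$, with the following property. Suppose that $A$ is independent of $\omega$, that $U=u_\omega(P_A)$, and that $B$ is conditionally independent of $\omega$ given $(A,U)$. Then for any kernel $P'_B\ll\mu$,

$$\Pr\big[u_\omega(P'_B)\ne U\mid A,U,B\big]\le\frac{dP_A}{dP'_B}(U).$$

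**Encoding:** Group $\ell$ blocks. Each encoder has its own independent codebook on $\mathbb R^{N\ell}\times\{1,\dots,\lceil e^{\ell(r_i+\epsilon)}\rceil\}$. Encoder $i$ selects its $\ell$ vectors $U_i$ and an index $j_i$ using the product of $P_{U_i|S_i}^{\otimes\ell}$ and the uniform law. It sends (2) in every block.

It sends $j_i$ on separate channel uses. The capacity per unit of $|X_i|^2$ is $\frac12$ nat, so an additional $2\ell(r_i+2\epsilon)$ of squared norm gives vanishing error probability.

**Reconstruction:** The receiver decodes the indices. For $i=1,\dots,L$ in turn, it then selects from codebook $i$ using the product of $P^{\otimes\ell}_{U_i|Y,U_1,\dots,U_{i-1}}$ and the point mass at $j_i$.

With the true earlier codewords in this kernel, the likelihood ratio is at most $e^{-\ell(r_i+\epsilon)}$ times the exponential of a sum of $\ell$ IID variables of mean $r_i$. It tends to zero in probability as $\ell\to\infty$. So all codewords are recovered with probability tending to one.

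The receiver applies $\mathsf E[S_i\mid U,Y]$ blockwise and projects the result onto the ball of radius $2\sqrt{N\ell}$. The projection does not increase the error when $S_i$ lies in that ball. It also makes the normalized squared error uniformly integrable, so decoding errors contribute $o(1)$.

Finally, concatenating the codes given by many independent draws of the codebooks yields a deterministic code with the same averages, up to $\epsilon$. ∎

### B. Information carried by the tensor signal

**Proposition 1.** *Let $Z$ be an $N\times d$ matrix with IID $\mathcal N(0,C)$ rows, where $C\succ0$. Let $x=x_N$ be polynomial maps satisfying $\langle x(z),x(z')\rangle=N\,\Xi(z^{\mathsf T}z'/N)$ for a fixed polynomial $\Xi$. Then*

$$\liminf_{N\to\infty}\frac1NI(Z;x(Z)+W)\ge\inf_{0\preceq \tilde Q\prec C}\Big\{\Psi_C(\tilde Q)+\tfrac12\Xi(C)-\tfrac12\Xi(\tilde Q)\Big\}.$$

*Proof:* See the Appendix.

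We apply this with $Z=(S,V)$, $C=\operatorname{diag}(K,\delta I)$ and $x=\sum_iX_i$. For two inputs $(S,V)$ and $(S',V')$, let $u,p,p',w$ be the inner products

$$\langle U_i,U_j'\rangle,\quad\langle V_i,U_j'\rangle,\quad\langle U_i,V_j'\rangle,\quad\langle V_i,V_j'\rangle,$$

each divided by $N$. Expanding (2) gives

$$\tfrac1N\langle X_i,X_j'\rangle=\xi_{ij}(u)-(p+p'-w)\,\xi_{ij}'(u)+pp'\,\xi_{ij}''(u).\tag{8}$$

The polynomial $\Xi$ is the sum of (8) over $i$ and $j$. In particular,

$$\tfrac1N\mathsf E|X_i|^2\to e_i,\qquad \Xi(C)=\sum_ie_i+\sum_{i\ne j}\xi_{ij}(K_{ij}).$$

Let $0\preceq\tilde Q\prec C$ and write $\tilde Q=\begin{pmatrix}Q&A\\A^{\mathsf T}&B\end{pmatrix}$. In (8) we then have

$$w=B_{ij},\qquad p=A_{ji}+B_{ij},\qquad p'=A_{ij}+B_{ij},\qquad p+p'-w=u-Q_{ij}.$$

Both $u$ and $Q_{ij}$ lie in $[-1-\delta,1+\delta]$, where $|\xi_{ij}''|\le M$. By Taylor's theorem, (8) is at most

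$$\xi_{ij}(Q_{ij})+M\big(|pp'|+\tfrac12(u-Q_{ij})^2\big)\le\xi_{ij}(Q_{ij})+M\big(\tfrac52A_{ij}^2+\tfrac52A_{ji}^2+\tfrac72B_{ij}^2\big).$$

Summing over $i$ and $j$,

$$\tfrac12\Xi(\tilde Q)\le\tfrac12\sum_{i,j}\xi_{ij}(Q_{ij})+M\big(\tfrac52|A|^2+\tfrac74|B|^2\big).\tag{9}$$

On the other hand, $2\Psi_C(\tilde Q)=\operatorname{tr}g(P)$ with $P=C^{-1/2}\tilde QC^{-1/2}$. The function $g(t)-t^2/2$ is nonnegative and convex on $[0,1)$. Its trace therefore does not increase when the off-diagonal blocks of $P$ are deleted. Since $K\preceq LI$, we obtain

$$\Psi_C(\tilde Q)\ge\Psi_K(Q)+\frac{|A|^2}{2L\delta}+\frac{|B|^2}{4\delta^2}.\tag{10}$$

By (3), the terms in $A$ and $B$ in (10) dominate those in (9). Proposition 1 now yields

$$\liminf_{N\to\infty}\frac1NI(S,U;Y)\ge\tfrac12\sum_ie_i+\inf_QF_\Gamma(Q).\tag{11}$$

### C. Expected distortion and energy

Given $U$, the signal $X_i$ is affine in $S_i$. Its Jacobian $J_i$ satisfies, with $u=\langle U_i,U_j\rangle/N$,

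$$\langle J_ia,J_jb\rangle=\xi_{ij}'(u)\langle a,b\rangle+\tfrac1N\xi_{ij}''(u)\langle a,U_j\rangle\langle U_i,b\rangle .$$

So $S$ is conditionally Gaussian given $(U,Y)$, with precision matrix $(K^{-1}+\delta^{-1}I)\otimes I_N+[J_i^{\mathsf T}J_j]_{i,j}$.

This matrix leaves invariant the subspace $\mathbb R^L\otimes\operatorname{span}(U_1,\dots,U_L)$, of dimension at most $L^2$. On the orthogonal complement it equals $\Pi_N\otimes I$, where $\Pi_N\to\Pi$ in probability. All its eigenvalues lie between $1/\delta$ and a fixed polynomial in $|U|/\sqrt N$. Hence

$$\tfrac1N\mathsf E\big|S_i-\mathsf E[S_i\mid U,Y]\big|^2\to(\Pi^{-1})_{ii},\qquad \tfrac1NI(S;U,Y)\to\tfrac12\log\det(K\Pi).\tag{12}$$

Revealing all the other pairs $(S_j,V_j)$ to the receiver shows that

$$r_i\ge\tfrac N2\log(1+v_i/\delta)-\tfrac12\mathsf E|X_i|^2 .$$

By (3) this is positive for large $N$, so Lemma 2 applies. The $U_i$ are conditionally independent given $S$, so the chain rule gives

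$$\sum_ir_i=I(U;S)-I(U;Y)=I(S;U,Y)-I(S,U;Y).$$

Substitute (11) and (12) into Lemma 2. The term $\frac12\sum_ie_i$ cancels, and the theorem follows. ∎

## V. Proof of Corollary 1

Theorem 1 gives $R(D)-E(D)\le\sigma(K)$.

Conversely, fix a profile. As $\delta\to0$ we have $\Pi=\delta^{-1}I+O(1)$. The distortion $D(\delta)$ of Theorem 2 is thus continuous in $\delta$ with $D(\delta)/\delta\to1$, and it takes all sufficiently small positive values. Moreover,

$$\tfrac12\log\det(K\Pi)-R(D(\delta))\to0 .$$

Hence $\liminf_{D\to0}[R(D)-E(D)]\ge\inf_QF_\Gamma$. Take the supremum over $\Gamma$. ∎

## VI. Proof of Theorem 3

For the converse we use $Q=\rho\mathbf 1\mathbf 1^{\mathsf T}$. This corresponds to side information that makes $S_1$ and $S_2$ conditionally independent, a device also used in [12]. Here $\Psi_K(Q)=\frac12g(\kappa)=2\sigma_0$. For any profile,

$$F_\Gamma(0)+F_\Gamma(\rho\mathbf 1\mathbf 1^{\mathsf T})=2\sigma_0+\xi_{12}(\rho)-\tfrac12\xi_{11}(\rho)-\tfrac12\xi_{22}(\rho)\le2\sigma_0 .$$

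Thus $\sigma(K)\le\sigma_0$, and Theorem 1 gives the first claim.

Now let $\rho\ge1/7$, that is, $\kappa\ge1/4$. Define

$$B(q)=\xi(q)-\xi(\rho)-\xi'(\rho)(q-\rho),\qquad \beta(t)=\begin{cases}\frac14g(-2t),&t\ge0,\\ g(-t),&-1<t\le0.\end{cases}$$

**Lemma 3.** *For $0\le q<1$, $\ B(q)\le\beta\big(\frac{\rho-q}{1-\rho}\big)$.*

*Proof:* Write $\xi(q)=\sigma_0\mathsf E(q/\rho)^J$, where $J\in\{k,k+1\}$ has mean $k_*$. Likewise $m(q)=\sigma_0\mathsf E(q/\rho)^{J'}$, where $\Pr[J'=j]$ is proportional to $\kappa^j/j$ for $j\ge2$. The mean of $J'$ is also $k_*$, which shows that $k_*$ increases with $\kappa$.

The sequence $(q/\rho)^j$ is convex in $j$. Jensen's inequality for its piecewise linear interpolation gives $\xi\le m$ on $[0,\frac{1+\rho}2)$. For $q\le\rho$ and $t=\frac{\rho-q}{1-\rho}$, it follows from (5) that

$$B(q)\le m(q)-m(\rho)-m'(\rho)(q-\rho)=\tfrac14g(-2t).$$

For $q=\rho+(1-\rho)u$ with $0\le u<1$, we must show that

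$$B(q)=\sum_{j\ge2}\frac{b_ju^j}{j}\le\sum_{j\ge2}\frac{u^j}{j},\qquad\text{where } b_j=\frac{(1-\rho)^j\xi^{(j)}(\rho)}{(j-1)!}.$$

Tangency gives $b_2\le(1-\rho)^2m''(\rho)=1$. With $\tau=(1-\kappa)/\kappa$, direct differentiation gives

$$b_2=\frac{\kappa\tau}{k_*}\mathsf E[J(J-1)],\qquad b_3=\frac{\kappa\tau^2}{k_*}\mathsf E[J(J-1)(J-2)],$$

$$b_{j+1}\le\frac{2\tau(k+1-j)}{j}\,b_j\quad(2\le j\le k),\qquad b_j=0\quad(j>k+1).$$

We use the values $k_*\approx2.85,\ 3.09,\ 3.24$ at $\kappa=0.6,\ 2/3,\ 0.7$.

*Case $\kappa\ge2/3$.* We claim that $k(1-\kappa)\le1$. For $\kappa\le0.7$ this holds because $k=3$. For $\kappa\ge0.7$ we have $k(1-\kappa)\le\kappa^2/g(\kappa)\le0.49/g(0.7)<1$. The claim is equivalent to $(k-1)\tau\le1$, so $b_{j+1}\le b_j\le1$ for all $j\ge2$.

*Case $\kappa<2/3$ and $k=3$.* Here $\kappa>0.6$ and $k_*<3.2$. So

$$b_3=\kappa\tau^2(18-48/k_*)\le3(1-\kappa)^2/\kappa\le0.8,\qquad b_4\le\tfrac{2\tau}3b_3\le1 .$$

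*Case $k=2$.* Substituting $\kappa/k_*=\tau g(\kappa)$ and expanding,

$$b_2=1-12\sum_{i\ge2}\frac{\kappa^i}{i(i+1)(i+2)}\le1-\frac{\kappa^2}2,$$

$$b_3=12(1-\kappa)^2\sum_{i\ge0}\frac{\kappa^i}{(i+2)(i+3)}\le(1-\kappa)(2-\kappa)\le1+\frac{3\kappa}2 .$$

The last step uses $\kappa\ge1/4$. Therefore

$$g(u)-B(q)\ge\tfrac14\kappa^2u^2-\tfrac12\kappa u^3+\tfrac14u^4=\tfrac14u^2(\kappa-u)^2\ge0 .\qquad∎$$

**Lemma 4.** *For $0\preceq Q\prec K$, $\ \Delta(Q):=2\Psi_K(Q)-\sum_{i,j}\xi(Q_{ij})\ge0$.*

*Proof:* We may assume $Q_{12}\ge0$. Indeed, if $Q_{12}<0$, then conjugation by $\operatorname{diag}(1,-1)$ makes both $K^{-1}$ and $Q$ entrywise nonnegative. Replacing $Q_{12}$ by $|Q_{12}|$ therefore cannot increase $2\Psi_K(Q)=\sum_{j\ge2}\operatorname{tr}(K^{-1}Q)^j/j$. It also preserves $0\preceq Q\prec K$ and cannot decrease $\xi(Q_{12})$.

Put $T_{ij}=(\rho-Q_{ij})/(1-\rho)$, so that $K-Q=(1-\rho)(I+T)$. From $K^{-1}=\frac1{1-\rho}I-\frac\rho{1-\rho^2}\mathbf 1\mathbf 1^{\mathsf T}$ and (5),

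$$\Delta(Q)=\operatorname{tr}T-\log\det(I+T)-\sum_{i,j}B(Q_{ij}).$$

Let $z=T_{12}$ and $t=\frac12(T_{11}+T_{22})$. Then $Q\succeq0$ gives $t\le z$, and $I+T\succ0$ gives $|z|<1+t$.

The function $\psi(s)=g(-s)-\beta(s)$ vanishes for $s\le0$. For $s\ge0$ its derivative is $s^2/((1+s)(1+2s))$, which is increasing. So $\psi$ is convex. Lemma 3, convexity and the inequality $(1+T_{11})(1+T_{22})\le(1+t)^2$ give

$$\Delta(Q)\ge H(t,z):=2\psi(t)-\log\Big(1-\frac{z^2}{(1+t)^2}\Big)-2\beta(z).$$

For $t\le z$, the function $H$ is nonincreasing in $t$. This is clear for $t<0$. For $0\le t\le z$,

$$\frac{\partial H}{\partial t}=\frac2{1+t}\Big[\frac{t^2}{1+2t}-\frac{z^2}{(1+t)^2-z^2}\Big]\le0 .$$

Hence $\Delta(Q)\ge H(z,z)=g(-2z)-4\beta(z)$. This is zero for $z\ge0$. For $z<0$ we have $|z|<\frac12$, and it equals $\sum_{j\ge2}(2^j-4)|z|^j/j\ge0$. ∎

Take the profile with all $\xi_{ij}=\xi$. By Lemma 4, $F_\Gamma=\sigma_0+\frac12\Delta\ge\sigma_0$, so $\sigma(K)=\sigma_0$. By (5), the off-diagonal entries of $\Pi$ vanish:

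$$\Pi=D^{-1}I,\qquad \frac1D=\frac1{1-\rho^2}+\frac1\delta+\xi'(1+\delta)\ge\frac1{1-\rho}.$$

Thus $\frac12\log\det(K\Pi)=\frac12\log\frac{1-\rho^2}{D^2}=R(D)$, and Theorem 2 shows that $(R(D)-\sigma_0,D)$ is achievable. As $\delta$ ranges over $(0,\delta_0]$, the distortion $D$ takes every value in $(0,D_0]$. ∎

## VII. Proof of Theorem 4

Put $x=1-D$. The hypothesis gives $x<\rho$ and $2x(1-x)\le\rho(1-\rho)$. For every $j\ge2$,

$$\rho-\rho^j=\rho(1-\rho)\sum_{i=0}^{j-2}\rho^i\ge2x(1-x)\sum_{i=0}^{j-2}x^i=2(x-x^j).$$

Apply the first inequality of (7) with $Q=x\mathbf 1\mathbf 1^{\mathsf T}$, and use $2|(\Gamma_j)_{12}|\le\operatorname{tr}\Gamma_j$:

$$R(D)-\Psi_K(Q)\le\sum_{j\ge1}\tfrac12\operatorname{tr}\Gamma_j\,(1+\rho^j-2x^j)\le E\,(1+\rho-2x).$$

The left side equals $x/(1+\rho)$, which gives the lower bound. The uncoded inputs $X_i=\sqrt E\,S_i$ yield

$$1-D=\frac{E(1+\rho)^2}{1+2E(1+\rho)},$$

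and so meet it with equality. ∎

## VIII. Proof of Theorem 5

We combine a dependence-balance argument [15] with the auxiliary variable of the Gaussian relaxed Wyner common information [16].

Replace each channel use by a unit time interval of the channel $dY_t=(X_{1,t}+X_{2,t})\,dt+dB_t$, with $B$ a Brownian motion and inputs constant on each interval. The original outputs are increments of the path $Y$. By the feedback formula of [14], for any $G$ such that $(S,G)$ is independent of $B$,

$$I(S;Y\mid G)=\tfrac12\int\mathsf E\operatorname{Var}(X_{1,t}+X_{2,t}\mid G,Y^t)\,dt .$$

Let $r=\min(\rho,\frac12)$. Choose $G=\sqrt\theta(S_1+S_2)+W$ so that the conditional correlation of the sources given $G$ is $r$. Then

$$I(S;G)=n(\operatorname{artanh}\rho-\operatorname{artanh}r),\qquad I(S_1;S_2\mid G)=-\tfrac n2\log(1-r^2).$$

Put $A_{i,t}=\mathsf E[X_{i,t}\mid G,Y^t]-\mathsf E[X_{i,t}\mid Y^t]$. The feedback formula gives

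$$I(G;Y)=\tfrac12\int\mathsf E(A_{1,t}+A_{2,t})^2dt\le\int\mathsf E(A_{1,t}^2+A_{2,t}^2)\,dt,$$

$$I(S_1;Y\mid S_2,G)\le\tfrac12\int\mathsf E\operatorname{Var}(X_{1,t}\mid G,Y^t)\,dt,$$

and the same bound with the encoders exchanged. Since $\mathsf EX_{i,t}^2\ge\mathsf EA_{i,t}^2+\mathsf E\operatorname{Var}(X_{i,t}\mid G,Y^t)$,

$$\begin{aligned}nE&\ge\tfrac12I(G;Y)+I(S_1;Y\mid S_2,G)+I(S_2;Y\mid S_1,G)\\&\ge\tfrac12I(G;Y)+I(S;Y\mid G)-I(S_1;S_2\mid G)\\&\ge I(S;Y)-\tfrac12I(S;G)-I(S_1;S_2\mid G).\end{aligned}$$

Consequently,

$$E_{\rm fb}(D)\ge R(D)-\sigma_0-\Big[\frac\rho{2(1+\rho)}-\frac12\operatorname{artanh}r-\frac12\log(1-r^2)\Big].$$

The bracket increases with $\rho$. Its limit at $\rho=1$ is $\frac14-\frac14\log3-\frac12\log\frac34<0.12$. ∎

## Appendix: Proof of Proposition 1

The proposition is one half of the variational formula for finite-rank tensor estimation, proved by Chen, Mourrat and Xia [10] for bounded signals. We give a proof for Gaussian signals. It uses convexity, as in [10], and overlap concentration under a weak side channel, as in [11].

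Differentiating the identity for $\langle x(z),x(z')\rangle$ shows that $|x(z)|/\sqrt N$ and the operator norm of the Jacobian of $x$ are bounded by a fixed polynomial in $|z|/\sqrt N$. Fix $\epsilon\in(0,1)$ and put $\eta=N^{-1/4}$. Implied constants may depend on $\epsilon$.

*Step 1: Choosing a side channel.* Let $Y_s=(x(Z)+W,\sqrt sZ+W')$ and

$$\mu(s)=\tfrac1N\mathsf E\big|Z-\mathsf E[Z\mid Y_s]\big|^2\le\operatorname{tr}C .$$

Let $H_s$ be the conditional covariance matrix of the $Nd$ entries of $Z$ given $Y_s$. By [7], $-N\mu'(s)=\mathsf E|H_s|^2$. Since $\mu$ is nonincreasing,

$$\int_0^\epsilon\Big(-\mu'(s)+\frac{\mu(s)-\mu(s+\eta)}\eta\Big)ds\le2\operatorname{tr}C .$$

So we can choose $s=s_N\in(0,\epsilon)$ with

$$\mathsf E|H_s|^2=O(N),\qquad \mu(s)-\mu(s+\eta)=O(\eta).\tag{13}$$

Put $\hat Z=\mathsf E[Z\mid Y_s]$ and $\hat\Sigma=(Z-\hat Z)^{\mathsf T}(Z-\hat Z)/N$. Let $Z'$ be a conditionally independent copy of $Z$ given $Y_s$.

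*Step 2: Reducing the overlap to the error matrix.* Given $Y_s$, every entry of $Z^{\mathsf T}Z'-\hat Z^{\mathsf T}\hat Z$ and of $\hat Z^{\mathsf T}(Z-\hat Z)$ has second moment at most $2|\hat Z|^2|H_s|+|H_s|^2$. By (13) and the Cauchy–Schwarz inequality, the expectation of this bound is $O(N^{3/2})$. Since $Z^{\mathsf T}Z/N\to C$, we get

$$Z^{\mathsf T}Z'/N-(C-\hat\Sigma)\to0\quad\text{in probability}.\tag{14}$$

*Step 3: Concentration of the error matrix.* Fix a unit vector $v\in\mathbb R^d$ and let $Y'=\sqrt\eta\,Zv+W''$. Each of $Y_s$ and $(Y_s,Y')$ has the form $O=y(Z)+\text{noise}$.

Let $\Lambda(O)$ be the log-density of $O$ with respect to the standard Gaussian law. Its gradient is $\mathsf E[y(Z)\mid O]$. As a function of $Z$ and the noise, $\Lambda(O)$ therefore has expected squared gradient $O(N)$. The Gaussian Poincaré inequality gives $\operatorname{Var}\Lambda(O)=O(N)$.

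Let $\varphi$ be the standard Gaussian density, and put

$$G=\log\frac{p(Y'\mid Y_s)}{\varphi(Y'-\sqrt\eta\,\hat Zv)} .$$

Then

$$\Lambda(Y_s,Y')-\Lambda(Y_s)=G+\frac\eta2\big(|Zv|^2-N\,v^{\mathsf T}\hat\Sigma v\big)+\sqrt\eta\,\langle W'',\hat Zv\rangle .\tag{15}$$

The pair $(Y_s,Y')$ is a degraded version of $Y_{s+\eta}$. By the I-MMSE formula [9] and (13),

$$\mathsf EG=\frac\eta2\mathsf E|(Z-\hat Z)v|^2-I(Z;Y'\mid Y_s)\le\frac{\eta N}2\big(\mu(s)-\mu(s+\eta)\big)=O(\eta^2N).$$

Also $\mathsf Ee^{-G}=1$, so $\mathsf E|G|\le\mathsf EG+2$.

The left side of (15), the term $|Zv|^2$ and the last term all have variance $O(N)$. Dividing (15) by $\eta N/2$ shows that $v^{\mathsf T}\hat\Sigma v$ is within $O(N^{-1/4})$ of a constant in $L^1$. By polarization, $\hat\Sigma-\mathsf E\hat\Sigma\to0$ in $L^1$.

Put $Q_N=C-\mathsf E\hat\Sigma$, which satisfies $0\preceq Q_N\prec C$. By (14), $Z^{\mathsf T}Z'/N-Q_N\to0$ in probability.

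*Step 4: The lower bound.* Let $h=(x(Z),\sqrt sZ)$. All moments of $|Z|/\sqrt N$ are bounded, so

$$\operatorname{mmse}(x\mid h)=N\,\mathsf E\big[\Xi(Z^{\mathsf T}Z/N)-\Xi(Z^{\mathsf T}Z'/N)\big]=N\big[\Xi(C)-\Xi(Q_N)\big]+o(N).$$

Apply Lemma 1 with this $h$ and with $f=Z\Theta^{1/2}$, where $\Theta=(C-Q_N)^{-1}-C^{-1}$. We have $\operatorname{mmse}(f\mid h)=N\operatorname{tr}\Theta(C-Q_N)$. As in (6), it follows that $I(f)-\frac12\operatorname{mmse}(f\mid h)=N\Psi_C(Q_N)$. Since $\operatorname{mmse}(h\mid h)\ge\operatorname{mmse}(x\mid h)$,

$$\frac1NI(h)\ge\Psi_C(Q_N)+\tfrac12\Xi(C)-\tfrac12\Xi(Q_N)-o(1).$$

Removing the side channel costs at most $\frac12\epsilon N\operatorname{tr}C$ of information. Let $N\to\infty$ and then $\epsilon\to0$. ∎
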